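\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\spow}[1]{^{\langle #1\rangle}}
\DeclareMathOperator{\capa}{cap}

\begin{document}
\title[A $p$-Hardy inequality on hyperbolic groups]{A $p$-Hardy inequality at the bottom of the spectrum on hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On every periodic tessellation of the hyperbolic plane by compact polygons, and for every $1<p<\infty$, the $\ell^p$-Poincar\'e inequality with its best constant admits a Hardy remainder with weight $|x|^{-\max\{p,2\}}$. More generally, this weight works for every non-negative periodic $p$-Schr\"odinger functional over a non-elementary hyperbolic group, for $p$ in an explicit interval determined by the conformal dimension of the boundary. In this class the exponent is sharp. The main step is a non-linear version of Ancona's inequality at the bottom of the spectrum.
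\\[2mm]
\noindent 2020 {\em Mathematics Subject Classification.} Primary 26D15; Secondary 20F67, 31C20, 31C45
\end{abstract}

\maketitle

\section{Introduction and Main Result}

The inequality of Hardy and Landau, see \cite{HLP}, states that
\begin{equation}\label{e:classical}
\sum_{n=0}^\infty\Bigl(\frac{a_0+\ldots+a_n}{n+1}\Bigr)^p\le\Bigl(\frac p{p-1}\Bigr)^p\sum_{n=0}^\infty a_n^p
\end{equation}
for $p>1$ and $a_n\ge0$. Although the constant is sharp, the inequality can be improved. This was found by Keller, Pinchover and Pogorzelski \cite{KPP} for $p=2$ and by Fischer, Keller and Pogorzelski \cite{FKP} for all $p$. A theory of $p$-Hardy weights on general graphs was then developed by Fischer \cite{F1,F2,F3}.

In negative curvature the basic inequality is Poincar\'e's, and one asks how large a Hardy weight can be added once its best constant is used. On hyperbolic space a multiple of $r^{-2}$ can be added for $p=2$, \cite{BGG}, and remainders $r^{-p}$ were obtained in \cite{BDGG}. For harmonic manifolds see \cite{FP}, and for homogeneous trees and weakly spherically symmetric graphs with $p=2$ see \cite{BSV,FR}. These results rest on radial symmetry, which provides explicit supersolutions. On a hyperbolic tessellation there is no such symmetry, and the best constant itself is unknown. In this paper we answer the question without knowing the constant.

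Let $X$ be a connected locally finite graph on which a non-elementary hyperbolic group $\Gamma$ acts with finite vertex stabilizers and finitely many orbits. We write $d$ for the graph distance, fix a vertex $o$ and put $|x|=d(o,x)$. Given $\Gamma$-invariant edge weights $b>0$ and a $\Gamma$-invariant potential $V\colon X\to\RR$, let
\begin{align*}
\E(f)&=\sum_{\text{edges }xy}b(xy)|f(x)-f(y)|^p+\sum_{x\in X}V(x)|f(x)|^p,\\
Hf(x)&=\sum_{y\sim x}b(xy)(f(x)-f(y))\spow{p-1}+V(x)f(x)\spow{p-1},
\end{align*}
where $t\spow m=\operatorname{sgn}(t)|t|^m$. A function $w\ge0$ is a \emph{Hardy weight} if $\E(f)\ge\sum w|f|^p$ for all $f$ in the space $C_c(X)$ of finitely supported functions. A function $u\ge0$ is \emph{superharmonic} if $Hu\ge0$. If $\E\ge0$ on $C_c(X)$, there is a smallest superharmonic function $g_x$ with $g_x(x)=1$, the normalized \emph{Green function} with pole $x$. Its construction is recalled below.

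Let $Q$ be the \emph{Ahlfors regular conformal dimension} of $\partial\Gamma$. This is the infimum of the dimensions of the Ahlfors regular metrics that are quasisymmetric to a visual metric, and it is finite. We assume
\begin{equation}\label{e:range}
p>1\qquad\text{and}\qquad 2-\frac2{Q+1}<p<2+\frac2{Q-2},
\end{equation}
where the upper bound is omitted if $Q\le2$.

\begin{theorem}\label{thm}
Assume \eqref{e:range} and let $\E\ge0$ on $C_c(X)$.
\begin{itemize}
\item[(a)] There is $c>0$ such that, for all $f\in C_c(X)$,
\[
\E(f)\ge c\sum_{x\in X}\frac{|f(x)|^p}{(1+|x|)^{\max\{p,2\}}}.
\]
\item[(b)] For every $q>p$ there is $c_q>0$ such that $\E(f)\ge c_q\|f\|_q^p$ on $C_c(X)$.
\item[(c)] There is $C$ such that, whenever $y$ lies on a geodesic from $x$ to $z$,
\[
g_x(y)g_y(z)\le g_x(z)\le Cg_x(y)g_y(z).
\]
\item[(d)] If $\inf\E(f)/\|f\|_p^p=0$, then $\sum_{|x|=n}g_o(x)^p$ is bounded above and below by positive constants, and every Hardy weight satisfies $\min_{n\le|x|\le2n}w(x)\le Cn^{-2}$ for $n\ge1$.
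\end{itemize}
The exponent in {\rm(a)} is best possible for every $p$.
\end{theorem}

\begin{example}
Let $b=1$ and $V=-\lambda_p$, where $\lambda_p>0$ is the best constant in the $\ell^p$-Poincar\'e inequality of $X$. Then (a) reads
\[
\sum_{\text{edges }xy}|f(x)-f(y)|^p\ge\sum_{x\in X}\Bigl(\lambda_p+\frac c{(1+|x|)^{\max\{p,2\}}}\Bigr)|f(x)|^p .
\]
By (d), the exponent is the exact one on each such graph if $p\le2$. For $p>2$ the exact exponent of an individual graph lies in $[2,p]$. Condition \eqref{e:range} holds
\begin{itemize}
\item for all $1<p<\infty$ if $\Gamma$ is virtually free or a cocompact Fuchsian group ($Q\le1$), which covers surface groups and periodic tessellations of $\HH^2$ by compact polygons;
\item for all $p>4/3$ if $\Gamma$ is a convex cocompact Kleinian group ($Q\le2$);
\item for $2-2/n<p<2+2/(n-3)$ if $\Gamma$ is a cocompact lattice of $\HH^n$, $n\ge4$;
\item on an open interval around $2$ for every $\Gamma$.
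\end{itemize}
We do not know whether the theorem remains true outside the range \eqref{e:range}.
\end{example}

For $p=2$, inequality (c) is due to Ancona \cite{A} below the bottom of the spectrum. At the bottom it was proved for symmetric random walks by Gou\"ezel and Lalley \cite{GL} on Fuchsian groups and by Gou\"ezel \cite{G} on all hyperbolic groups; see \cite{LL} for manifolds. These proofs decompose the Green function as a sum over paths, which is not possible for $p\ne2$. We keep Gou\"ezel's estimate on spheres, which survives in the non-linear setting. In place of path decompositions we prove a reciprocity inequality, which bounds a non-linear eigenvalue in terms of the norm of a \emph{linear} operator. This gives a Hardy weight that decays exponentially. Under \eqref{e:range} the weight is large enough to pay for cutting off functions in angular directions, and a De Giorgi iteration yields (c). Finally, (c) reduces (a) to \eqref{e:classical}.

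\section{Proof of subcriticality}\label{sec:green}

Throughout, $\E\ge0$ on $C_c(X)$ and
\[
s=\min\{p,2\},\qquad\sigma=\max\{p,2\}.
\]
Since $\E(|f|)\le\E(f)$, it suffices to consider $f\ge0$. On an edge $xy$ we write $\nabla f=f(x)-f(y)$. Spheres are denoted by $S_n(x)$, with $S_n=S_n(o)$, and Gromov products by $(\cdot|\cdot)_x$.

\emph{In Sections \ref{sec:green}--\ref{sec:ancona} we replace $V$ by $V+\epsilon$ with $0<\epsilon\le1$. All constants $c,C$, and those implicit in $\asymp$, are independent of $\epsilon$.} The functional $\E$ is continuous on $\ell^p=\ell^p(X)$, and now $\E(f)\ge\epsilon\|f\|_p^p$. Condition \eqref{e:range} is not needed before Section~\ref{sec:ancona}.

Let $u$ be superharmonic. The inequality $Hu(x)\ge0$ gives $(u(y)-u(x))_+^{p-1}\le Cu(x)^{p-1}$ for $y\sim x$. Hence we have the Harnack inequality
\begin{equation}\label{e:harnack}
u(y)\le L^{d(x,y)}u(x),\qquad x,y\in X,
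\end{equation}
with a constant $L\ge2$. If $u>0$ and $0\le f\in\ell^p$, summation by parts gives the ground state representation
\begin{equation}\label{e:gsr}
\E(f)=\sum_X\frac{Hu}{u^{p-1}}f^p+R(f;u),\qquad R(f;u)=\sum_{\text{edges }e}b(e)R_e(f;u),
\end{equation}
where
\[
R_e(f;u)=|\nabla f|^p-(\nabla u)\spow{p-1}\,\nabla\bigl(f^p/u^{p-1}\bigr).
\]
All sums converge absolutely by \eqref{e:harnack}. The following estimate is a form of the simplified energy of \cite{PTT,F1}; see also \cite{FS}.

\begin{lemma}\label{l:R}
Let $u>0$ be superharmonic, $\phi\ge0$ and $e=xy$, and put $\tau=|\nabla\log u|$. If $\nabla\phi=0$, then $R_e(u\phi;u)=0$. If $\phi(x)>\phi(y)$ and $\delta=1-\phi(y)/\phi(x)$, then
\[
R_e(u\phi;u)\asymp(u\phi)(x)^p\,\delta^2(\delta+\tau)^{p-2}.
\]
\end{lemma}
\begin{proof}
The first claim is clear. Let $t=u(y)/u(x)\in[1/L,L]$ and $z=t(1-\delta)$. Differentiation in $t$ for fixed $z$ shows
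\begin{align*}
\frac{R_e(u\phi;u)}{(u\phi)(x)^p}&=|1-z|^p-(1-t)\spow{p-1}(1-z^pt^{1-p})\\
&=(p-1)\int_z^t|1-\zeta|^{p-2}\bigl(1-(z/\zeta)^p\bigr)\,d\zeta .
\end{align*}
For $\delta\ge1/2$ this is comparable to $1$. For $\delta<1/2$ the last factor is comparable to $\zeta-z$, so the integral is comparable to $(t-z)^2I(1-t,t-z)$, where $I(A,B)=\int_0^1|A+B\theta|^{p-2}(1-\theta)\,d\theta$. On $\RR^2\setminus\{0\}$ the function $I$ is positive, continuous and homogeneous of degree $p-2$. It remains to note that $|1-t|\asymp\tau$ and $t-z\asymp\delta$.
\end{proof}

We use the lemma in two forms. As $\tau$ is bounded,
\begin{equation}\label{e:R1}
c\,u(x)^p|\nabla\phi^{p/\sigma}|^\sigma\le R_e(u\phi;u)\le C(u\phi)(x)^p\delta^s .
\end{equation}
Moreover, reading $\tau^{p-2}$ as $\infty$ if $\tau=0$ and $p<2$,
\begin{equation}\label{e:R2}
R_e(u\phi;u)\asymp u(x)^p\cdot
\begin{cases}
\max\bigl\{|\nabla\phi|^p,\ \tau^{p-2}|\nabla\phi^{p/2}|^2\bigr\},&p\ge2,\\
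\min\bigl\{|\nabla\phi|^p,\ \tau^{p-2}|\nabla\phi^{p/2}|^2\bigr\},&p<2.
\end{cases}
\end{equation}
Convexity of $|\cdot|^p$ gives $|\nabla(f\vee h)|^p+|\nabla(f\wedge h)|^p\le|\nabla f|^p+|\nabla h|^p$ for the pointwise maximum and minimum of $f,h\ge0$. Therefore
\begin{equation}\label{e:submod}
R_e(f\vee h;u)+R_e(f\wedge h;u)\le R_e(f;u)+R_e(h;u).
\end{equation}

Next we recall the construction of the Green function, cf.\ \cite{F2}.

\begin{lemma}\label{l:green}
The functional $\E$ has a unique minimizer $g_x$ on $\{0\le f\in\ell^p: f(x)=1\}$. With $\capa(x)=\E(g_x)\le C$ we have $Hg_x=\capa(x)1_x$. Every superharmonic $u$ satisfies $u\ge u(x)g_x$.
\end{lemma}
\begin{proof}
Let $f_n\ge0$ be a minimizer among the functions supported in the ball of radius $n$ around $x$. Then $Hf_n=\E(f_n)1_x$ on this ball, and $\epsilon\|f_n\|_p^p\le\E(f_n)\le\E(1_x)$. A pointwise subsequential limit $g_x$ belongs to $\ell^p$, and $Hg_x$ is a positive multiple of $1_x$. By \eqref{e:harnack} it is positive, and by \eqref{e:gsr} and Lemma~\ref{l:R} it is the unique minimizer.

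Let $u$ be superharmonic with $u(x)=1$. Then $R(g_x\wedge u;u)\le R(g_x;u)$ by \eqref{e:submod}. Hence $\E(g_x\wedge u)\le\E(g_x)$ by \eqref{e:gsr}, and uniqueness gives $g_x\le u$.
\end{proof}

In particular, $g_{\gamma x}(\gamma y)=g_x(y)$ for $\gamma\in\Gamma$, and
\begin{equation}\label{e:super}
g_x(z)\ge g_x(y)g_y(z),\qquad x,y,z\in X.
\end{equation}
Thus $g_x(z)$ satisfies the Harnack inequality in both variables. We will combine \eqref{e:super} with the fact that geodesics can branch everywhere.

\begin{lemma}\label{l:branch}
For all $x,z,w_1,w_2\in X$ there is $\gamma\in\Gamma$ with $d(\gamma x,x)\le C$ and $(\gamma z|w_i)_x\le C$ for $i=1,2$.
\end{lemma}
\begin{proof}
As there are finitely many orbits, the constants may depend on $x$. Let $\delta_0$ be the hyperbolicity constant for Gromov products. Take four loxodromic elements with pairwise disjoint fixed point sets, and let $\gamma_1,\ldots,\gamma_4$ be their $N$-th powers. For $i\ne j$ the products $(\gamma_ix|\gamma_jx)_x$ and $(\gamma_i^{-1}x|\gamma_j^{-1}x)_x$ are bounded by some $K$ independent of $N$. So each of the three conditions
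\[
(w_1|\gamma x)_x\le K+\delta_0,\qquad(w_2|\gamma x)_x\le K+\delta_0,\qquad(z|\gamma^{-1}x)_x\le K+\delta_0
\]
fails for at most one $\gamma=\gamma_j$. Choose $\gamma$ satisfying all three. If $N$ was fixed large enough, then $(\gamma z|\gamma x)_x=d(x,\gamma x)-(z|\gamma^{-1}x)_x>K+2\delta_0$. Hyperbolicity now forces $(\gamma z|w_i)_x\le K+2\delta_0$.
\end{proof}

The first part of the next proposition follows the argument of Gou\"ezel \cite[Section~2.2]{G}. The second part says that $\E$ is subcritical. For $p=2$ it is a case of a theorem of Guivarc'h \cite{Gu}.

\begin{proposition}\label{p:sphere}
For all $x\in X$ and $n\ge0$,
\[
\sum_{y\in S_n(x)}g_x(y)^p\le C\qquad\text{and}\qquad\capa(x)\ge c .
\]
\end{proposition}
\begin{proof}
We may assume $x=o$. The sequence $U_n=\sum_{S_n}g_o^p$ is summable, so it attains its maximum at some $n$. Let $x,y\in S_n$. By cocompactness and Lemma~\ref{l:branch}, there is $\gamma$ with $d(\gamma o,x)\le C$ and $(\gamma y|o)_x\le C$. The point $z=\gamma y$ satisfies $\bigl||z|-2n\bigr|\le C$ and
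\[
g_o(z)\ge g_o(\gamma o)g_o(y)\ge c\,g_o(x)g_o(y).
\]
Given $z$, the vertex $x$ is at bounded distance from the $n$-th vertex of a geodesic from $o$ to $z$ (or $n$ is bounded). This leaves boundedly many choices for $x$, hence for $\gamma$ and $y$. Summing over $x$ and $y$ gives $U_n^2\le CU_n$, which proves the first claim.

Suppose that $\capa(o)\to0$ along a sequence of values of $\epsilon$. After passing to a subsequence, all Green functions converge pointwise. By \eqref{e:gsr} we have $R(g_o;g_y)\le\capa(o)\to0$, so in the limit $g_o/g_y$ is constant for each $y$. Thus $g_o(y)g_y(o)=1$, and in particular $g_o(\gamma o)g_o(\gamma^{-1}o)=1$ for all $\gamma$. It follows that
\[
\#\{\gamma:|\gamma o|\le n\}\le\sum_{|\gamma o|\le n}g_o(\gamma o)^p\le C(n+1).
\]
This contradicts the exponential growth of $\Gamma$.
\end{proof}

\section{Proof of a Hardy inequality with a rapidly decaying weight}\label{sec:weak}

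For $p=2$ a function is recovered from $Hf$ by summing against the Green function. We show that one half of this identity persists for all $p$, at the price of an exponent. Let
\[
\alpha=\frac12\min\Bigl\{p-1,\frac1{p-1}\Bigr\},
\]
and note that $p\alpha\le1$. The following two-point inequality is of Picone type; see \cite{BT} for related inequalities in the continuum. Its infinitesimal version is a lower bound for the symmetry coefficient \cite{BBT} of the Bregman distance of $|\cdot|^p$.

\begin{lemma}\label{l:picone}
For positive functions $f,g$ we have on every edge
\[
(\nabla f)\spow{p-1}\,\nabla\bigl(f^{1-p\alpha}g^{p\alpha}\bigr)\ge(\nabla g)\spow{p-1}\,\nabla\bigl(f^{p-p\alpha}g^{1-p+p\alpha}\bigr).
\]
\end{lemma}
\begin{proof}
By homogeneity and symmetry we may assume that $f$ takes the values $e^{\pm A}$ and $g$ the values $e^{\pm B}$, with $A\le B$. Put $m=p-1$, $z=(1-\alpha)A+\alpha B$ and
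\[
G(v)=G_{m,z}(v)=\sinh(z+v)\spow m\sinh(mv-z).
\]
The left side equals $-2^pG(-\ell)$ and the right side equals $-2^pG(\ell')$, where
\[
\ell=z-A\ge0,\qquad\ell'=B-z=\bigl(2\max\{m,1/m\}-1\bigr)\ell .
\]
So we have to show $G(\ell')\ge G(-\ell)$. Since $G_{m,z}(v)\spow{1/m}=G_{1/m,-z}(mv)$, it suffices to treat $m\ge1$. Then $\ell'=(2m-1)\ell\ge m\ell$.

One computes $G'(v)=m|\sinh(z+v)|^{m-1}\sinh((m+1)v)$. For $z\ge0$ this gives $G'(v)\ge|G'(-v)|$ for $v\ge0$, and so $G(\ell')\ge G(\ell)\ge G(-\ell)$. For $z=-a<0$ the claim reads
\begin{equation}\label{e:sinh}
\sinh(\ell'-a)\spow m\sinh(m\ell'+a)\ge\sinh(\ell+a)^m\sinh(m\ell-a).
\end{equation}
Let $\Phi=\log\sinh$. We distinguish four cases.

\emph{Case $a\le(m-1)\ell$.} Here $\ell'-a\ge\ell+a$, and we compare the factors.

\emph{Case $a=(m-1)\ell+w$ with $0<w<\ell$.} Now \eqref{e:sinh} becomes
\[
m\bigl(\Phi(m\ell+w)-\Phi(m\ell-w)\bigr)\le\Phi\bigl((2m^2-1)\ell+w\bigr)-\Phi(\ell-w).
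\]
We have $\Phi'=1+h$, where $h(t)=2/(e^{2t}-1)$ is convex and satisfies $mh(mt)\le h(t)$. So the left side is at most
\begin{align*}
2mw+\int_{-w}^wh(\ell+t/m)\,dt&\le2mw+\int_{-w}^wh(\ell+t)\,dt\\
&=2(m-1)w+\Phi(\ell+w)-\Phi(\ell-w).
\end{align*}
This suffices, because $\Phi'\ge1$ and $2(m-1)w\le(2m^2-2)\ell$.

\emph{Case $m\ell\le a\le\ell'$.} The left side of \eqref{e:sinh} is non-negative and the right side is non-positive.

\emph{Case $a>\ell'$.} Both sides are negative, and \eqref{e:sinh} becomes
\[
m\Phi(a-\ell')+\Phi(a+m\ell')\le m\Phi(a+\ell)+\Phi(a-m\ell).
\]
Equality holds if $\Phi$ is replaced by its chord over $[a-\ell',a+m\ell']$. This interval contains $a+\ell$ and $a-m\ell$, so the claim follows from the concavity of $\Phi$.
\end{proof}

Summing over the edges gives the reciprocity inequality.

\begin{proposition}\label{p:recip}
For $0\le f\in C_c(X)$ and $x\in X$,
\[
\capa(x)f(x)^{p-p\alpha}\le\sum_{y:\,f(y)>0}Hf(y)\,f(y)^{1-p\alpha}g_x(y)^{p\alpha}.
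\]
\end{proposition}
\begin{proof}
Lemma~\ref{l:picone} extends by continuity to $f\ge0$, with $0^0=1$ if $p=2$. Apply it with $g=g_x$, multiply by $b$ and sum by parts. Only finitely many edges contribute. Adding $\sum Vf^{p-p\alpha}g_x^{p\alpha}$ to both sides, we obtain
\[
\sum_XHf\cdot f^{1-p\alpha}g_x^{p\alpha}\ge\sum_XHg_x\cdot f^{p-p\alpha}g_x^{1-p+p\alpha}=\capa(x)f(x)^{p-p\alpha}.
\]
Finally, $Hf\le0$ wherever $f=0$.
\end{proof}

To estimate the kernel $g_x(y)^{p\alpha}$ we use the Haagerup inequality for hyperbolic groups, due to Jolissaint \cite{J} and de la Harpe \cite{dlH}. It provides $C$ and $N$ such that
\begin{equation}\label{e:RD}
\|\psi*k\|_2\le C(1+n)^N\|\psi\|_2\|k\|_2
\end{equation}
for functions $\psi,k$ on $\Gamma$ with $k$ supported in $\{\gamma:|\gamma o|\le n\}$. Define $\kappa\in(1,\infty]$ by
\[
1/\kappa=1-2\alpha .
\]

\begin{proposition}\label{p:weak}
Let $W>0$ satisfy $We^{2\eta|\cdot|}\in\ell^\kappa$ for some $\eta>0$. Then there is $C$ such that
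\[
\sum_XW|f|^p\le C\,\E(f),\qquad f\in\ell^p .
\]
\end{proposition}
\begin{proof}
Let $t=1/\alpha\ge2$ and let $t'$ be the conjugate exponent. Bilinear interpolation between \eqref{e:RD} and $\|\psi*k\|_\infty\le\|\psi\|_1\|k\|_\infty$ gives
\[
\|\psi*k\|_t\le C(1+n)^N\|\psi\|_{t'}\|k\|_t
\]
for $k$ as in \eqref{e:RD}. By Proposition~\ref{p:sphere}, the restriction of $\gamma\mapsto g_o(\gamma^{-1}o)^{p\alpha}e^{-\eta|\gamma o|}$ to $\{|\gamma o|=n\}$ has $\ell^t$-norm at most $Ce^{-\eta n}$. Summing over $n$, we see that convolution with this function is bounded from $\ell^{t'}(\Gamma)$ to $\ell^t(\Gamma)$. By cocompactness and the Harnack inequality, the kernel
\[
g_x(y)^{p\alpha}e^{-\eta d(x,y)}
\]
is therefore bounded from $\ell^{t'}(X)$ to $\ell^t(X)$. By H\"older's inequality, multiplication by $W^{1/2}e^{\eta|\cdot|}\in\ell^{2\kappa}$ is bounded from $\ell^2$ to $\ell^{t'}$ and from $\ell^t$ to $\ell^2$. Since $d(x,y)\le|x|+|y|$, the operator $\mathcal K$ with kernel
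\[
W(x)^{1/2}g_x(y)^{p\alpha}W(y)^{1/2}
\]
is bounded on $\ell^2$, uniformly in $\epsilon$.

Let $\mu>0$ be the minimum of $\E(f)/\sum W|f|^p$ over the functions supported in a given ball, and let $f\ge0$ be a minimizer. Then $Hf=\mu Wf^{p-1}$ on the ball. By Propositions~\ref{p:sphere} and~\ref{p:recip}, the function $\psi=W^{1/2}f^{p-p\alpha}$ satisfies $c\psi\le\mu\mathcal K\psi$. Hence $\mu\ge c/\|\mathcal K\|$, independently of the ball. The inequality extends from $C_c(X)$ to $\ell^p$ by continuity.
\end{proof}

\section{Proof of the Ancona inequality}\label{sec:ancona}

From now on we assume \eqref{e:range}. We have $\kappa=1/(2-p)$ for $p<2$ and $\kappa=(p-1)/(p-2)$ for $p>2$, so the condition says precisely that
\begin{equation}\label{e:range2}
Q<s\kappa .
\end{equation}
The conformal dimension enters through the following standard construction, cf.\ \cite{BP}.

\begin{lemma}\label{l:metric}
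Let $q>Q$. There are a pseudometric $\rho\le1$ on $X$ and a function $r\in\ell^q$ such that
\begin{itemize}
\item[(i)] $ce^{-C|x|}\le r(x)\le Ce^{-c|x|}$, and $\rho(x,y)\le r(x)$ for $y\sim x$;
\item[(ii)] for every $D$ there are $c_D,C_D>0$ such that $\rho(x,y)\ge c_D$ whenever $(x|y)_o\le D$ and $|x|,|y|\ge C_D$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose an Ahlfors $q'$-regular metric $\rho_\partial\le1$ on $\partial X$, with $q'<q$, which is quasisymmetric to a visual metric. Every $x$ lies at bounded distance from a geodesic ray starting at $o$. Let $\xi_x$ be its endpoint and put $\rho(x,y)=\rho_\partial(\xi_x,\xi_y)$. Let $r(x)$ be the $\rho_\partial$-diameter of the shadow $\{\zeta:(\zeta|\xi_x)_o\ge|x|-C_0\}$, where $C_0$ is so large that the shadow contains $\xi_y$ for all $y\sim x$.

The boundary is uniformly perfect, so $\rho_\partial$ and the visual metric are bi-H\"older equivalent, \cite[Chapter~11]{H}. This gives (i). It also gives (ii), since $(\xi_x|\xi_y)_o\le D+C$ in that situation. By quasisymmetry, the shadow of $x$ contains a $\rho_\partial$-ball of radius $cr(x)$. The shadows of the points of $S_n$ have bounded overlap. Hence $\sum_{S_n}r^{q'}\le C$, and (i) yields $r\in\ell^q$.
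\end{proof}

By \eqref{e:range2} we can apply the lemma with some $q<s\kappa$. We then fix $\eta>0$ so small that
\[
W=r^se^{3\eta|\cdot|}\qquad\text{satisfies}\qquad We^{2\eta|\cdot|}\in\ell^\kappa .
\]
So Proposition~\ref{p:weak} applies to $W$. Moreover, $W$ is bounded and $r(y)e^{\eta|y|}\to0$ as $|y|\to\infty$.

Let $K=2\eta^{-1}\log L$. For a vertex $a$ we consider
\[
g=g_o,\qquad u=\frac{g_a}{g_a(o)},\qquad\chi=\rho(a,\cdot)^K,\qquad v=\frac{\chi u}g .
\]
Our aim is to bound $v$, and all constants below are independent of $a$. For $M\ge1$ let
\[
A(M)=\{v>M\},\qquad\mu(M)=\sum_{A(M)}W(\chi u)^p,\qquad n(M)=\inf_{y\in A(M)}|y| .
\]
Here $\mu(M)$ is finite because $u\in\ell^p$. By \eqref{e:harnack} we have $v(y)\le\chi(y)L^{2|y|}$. Therefore
\begin{equation}\label{e:A}
n(M)\ge\frac{\log M}{2\log L}\qquad\text{and}\qquad\rho(a,y)\ge e^{-\eta|y|}\quad\text{for }y\in A(M).
\end{equation}
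The next lemma plays the role of a Caccioppoli inequality.

\begin{lemma}\label{l:cacc}
There are constants $M_*,C_*$ such that, for $M\ge M_*$ and $0<\delta\le1$,
\[
\mu((1+\delta)M)\le C_*\delta^{-2p}e^{-\eta n(M)}\mu(M).
\]
\end{lemma}
\begin{proof}
Let $y\in A(M)$ and $e=yy'$. By \eqref{e:A},
\[
\Bigl|\frac{\rho(a,y')}{\rho(a,y)}-1\Bigr|\le r(y)e^{\eta|y|},
\]
and this is at most $1/2$ if $M_*$ is large. So \eqref{e:R1} and $s\le2$ give
\begin{equation}\label{e:cut}
R_e(\chi u;u)\le C(\chi u)(y)^p\bigl(r(y)e^{\eta|y|}\bigr)^s\le Ce^{-\eta|y|}W(y)(\chi u)(y)^p .
\end{equation}

The function $F=(Mg)\vee(\chi u)\in\ell^p$ agrees with $Mg$ at both poles, because $v(o)\le1$ and $\chi(a)=0$. We compute $\E(F)-\E(Mg)$ by \eqref{e:gsr}, once with respect to $g$ and once with respect to $u$. The terms at the poles cancel, and we get
\[
R(F;g)=R(F;u)-R(Mg;u).
\]
Only edges meeting $A(M)$ contribute to the right side. For these, \eqref{e:submod} gives $R_e(F;u)-R_e(Mg;u)\le R_e(\chi u;u)$. By \eqref{e:cut},
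\[
R(F;g)\le Ce^{-\eta n(M)}\mu(M).
\]

Now let $T(t)=(\sqrt t-\sqrt M)_+^2$ and $f=g\,T(F/g)$. Then $0\le f\le F$ and $f(o)=0$. We have $0\le T'\le1$ and $0\le(T^{p/2})'\le(t^{p/2})'$. Hence \eqref{e:gsr} and \eqref{e:R2} give
\[
\E(f)=R(f;g)\le CR(F;g).
\]
On $A((1+\delta)M)$ we have $f=\chi u\,(1-\sqrt{M/v})^2\ge c\delta^2\chi u$. The claim follows by applying Proposition~\ref{p:weak} to $f$.
\end{proof}

We now iterate the lemma. A level set of small mass must be far from $o$, and this improves the next step.

\begin{proposition}\label{p:ancona}
If $y$ lies on a geodesic from $x$ to $z$, then $g_x(z)\le Cg_x(y)g_y(z)$.
\end{proposition}
\begin{proof}
We first show $v\le C$. Let $M_0\ge M_*$ and $M_{j+1}=(1+(j+1)^{-2})M_j$. Write $\mu_j=M_0^{-p}\mu(M_j)$ and $n_j=n(M_j)$. By Lemma~\ref{l:cacc},
\begin{equation}\label{e:iter}
\mu_{j+1}\le C_*(j+1)^{4p}e^{-\eta n_j}\mu_j .
\end{equation}
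For large $M_0$ we have $\mu_1\le\mu_0/2$ by \eqref{e:A}. On the other hand, Proposition~\ref{p:weak} gives
\[
\mu_0-\mu_1\le2^p\sum_XWg^p\le C\,\E(g)\le C .
\]
Hence $\mu_0\le C_1$, where $C_1$ does not depend on $M_0$.

We claim that $\mu_j\le C_12^{-j}$ for all $j$ if $M_0$ is a sufficiently large constant. Assume this for some $j$. Each $y\in A(M_j)$ satisfies
\[
ce^{-C|y|}\le W(y)g(y)^p\le\mu_j\le C_12^{-j}.
\]
Thus $n_j\ge c_2j-C_2$, with constants independent of $M_0$ and $j$. Since also $n_j\ge n_0$, the factor in \eqref{e:iter} is at most
\[
C_*(j+1)^{4p}e^{-\eta(c_2j-C_2)/2}\,e^{-\eta n_0/2}.
\]
By \eqref{e:A} we can choose $M_0$ such that this is at most $1/2$ for all $j$. The claim follows by induction. In particular $n_j\to\infty$, so no vertex belongs to all the sets $A(M_j)$. Therefore $v\le\sup_jM_j\le C$, that is,
\begin{equation}\label{e:anc0}
\rho(a,z)^Kg_a(z)\le Cg_a(o)g_o(z),\qquad a,z\in X.
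\end{equation}

Now let $y$ lie on a geodesic from $x$ to $z$. After a translation, $|y|\le D$ for a fixed $D$, and so $(x|z)_o\le D$. By the Harnack inequality it suffices to show $g_x(z)\le Cg_x(o)g_o(z)$. If $|x|,|z|\ge C_D$, this follows from \eqref{e:anc0} and Lemma~\ref{l:metric}(ii). Otherwise it follows from the Harnack inequality.
\end{proof}

\section{Proof of the Hardy inequality}\label{sec:hardy}

We return to the original potential $V$. By Lemma~\ref{l:green}, the Green functions for $V+\epsilon$ increase as $\epsilon\downarrow0$, and they lie below every superharmonic function for $V$ with value $1$ at the pole. By \eqref{e:harnack} they converge, and the limit is the function $g_x$ of the introduction. It satisfies $Hg_x=\capa(x)1_x$, where $\capa(x)$ is the limit of the capacities. Inequality \eqref{e:super} and Propositions~\ref{p:sphere} and~\ref{p:ancona} pass to the limit. Formulas \eqref{e:gsr}, \eqref{e:R1} and \eqref{e:R2} remain valid for finitely supported functions.

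\begin{lemma}\label{l:decay}
We have $g_x(y)\le Ce^{-cd(x,y)}$.
\end{lemma}
\begin{proof}
The numbers $t_n=\max\{g_x(y):d(x,y)=n\}$ are bounded, and $t_{n+k}\le C_0t_nt_k$ by Proposition~\ref{p:ancona}. So they decay exponentially unless $t_n\ge1/C_0$ for all $n\ge1$. In that case, for each $n$ there is a geodesic $x_0,\ldots,x_n$ with $g_{x_0}(x_n)\ge1/C_0$. By Proposition~\ref{p:ancona} and boundedness, $g_{x_0}(x_k)\ge c$ and $g_{x_k}(x_n)\ge c$ for all $k$.

Lemma~\ref{l:branch} provides $\gamma_k$ with $d(\gamma_kx_k,x_k)\le C$ such that $z_k=\gamma_kx_n$ satisfies $(z_k|x_0)_{x_k}\le C$ and $(z_k|x_n)_{x_k}\le C$. Then
\[
d(x_0,z_k)=n+O(1),\qquad d(x_n,z_k)=2(n-k)+O(1).
\]
So there are at least $cn$ distinct points $z_k$, and they lie in boundedly many spheres around $x_0$. Moreover, $g_{x_0}(z_k)\ge g_{x_0}(\gamma_kx_k)g_{x_k}(x_n)\ge c$. For large $n$ this contradicts Proposition~\ref{p:sphere}.
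\end{proof}

With these estimates the problem becomes one-dimensional.

\begin{proposition}\label{p:hardy}
For $0\le f\in C_c(X)$ and $p<q<\infty$,
\[
\sum_{x\in X}\frac{f(x)^p}{(1+|x|)^\sigma}\le C\,\E(f)\qquad\text{and}\qquad\|f\|_q^p\le C_q\,\E(f).
\]
\end{proposition}
\begin{proof}
For each $x\ne o$ choose a neighbour $x^-$ with $|x^-|=|x|-1$. This determines a geodesic $o=y_0,\ldots,y_{|y|}=y$ for every $y$. Let $g=g_o$ and $\phi=(f/g)^{p/\sigma}$, and put
\[
a(o)=\phi(o),\qquad a(x)=g(x)^{p/\sigma}|\phi(x)-\phi(x^-)|\quad\text{for }x\ne o .
\]
By \eqref{e:gsr}, \eqref{e:R1} and $\capa(o)\ge c$, we have $\|a\|_\sigma^\sigma\le C\E(f)$. Telescoping $\phi$ along the geodesic and using Proposition~\ref{p:ancona}, we get
\begin{equation}\label{e:tele}
f(y)^{p/\sigma}\le\sum_{k=0}^{|y|}\Bigl(\frac{g(y)}{g(y_k)}\Bigr)^{p/\sigma}a(y_k)\le C\sum_{k=0}^{|y|}g_{y_k}(y)^{p/\sigma}a(y_k).
\end{equation}
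Let $a_k=(\sum_{S_k}a^\sigma)^{1/\sigma}$. Minkowski's inequality in $\ell^\sigma(S_n)$ and Proposition~\ref{p:sphere} yield
\[
\Bigl(\sum_{S_n}f^p\Bigr)^{1/\sigma}\le C\sum_{k=0}^n\Bigl(\sum_{x\in S_k}a(x)^\sigma\sum_{S_{n-k}(x)}g_x^p\Bigr)^{1/\sigma}\le C(a_0+\ldots+a_n).
\]
The first claim now follows from \eqref{e:classical} with exponent $\sigma$.

For $q\ge p$ let $\theta=\sigma q/p\ge\sigma$ and $N_j(q)=\max_x\sum_{S_j(x)}g_x^q$. We index the sum in \eqref{e:tele} by $j=|y|-k$ and apply Minkowski's inequality in $\ell^\theta(X)$. This gives
\begin{equation}\label{e:sob}
\|f\|_q^{p/\sigma}\le C\|a\|_\theta\sum_{j=0}^\infty N_j(q)^{1/\theta}\le C\,\E(f)^{1/\sigma}\sum_{j=0}^\infty N_j(q)^{1/\theta}.
\end{equation}
For $q>p$ the series converges by Proposition~\ref{p:sphere} and Lemma~\ref{l:decay}.
\end{proof}

It remains to show that the decay of the weight cannot be improved. We begin with the bound that holds on every graph.

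\begin{proposition}\label{p:sharp}
Suppose $\inf\E(f)/\|f\|_p^p=0$. Then $\sum_{S_n}g_o^p\asymp1$, and every Hardy weight $w$ satisfies $\min_{n\le|x|\le2n}w(x)\le Cn^{-2}$ for $n\ge1$.
\end{proposition}
\begin{proof}
By Proposition~\ref{p:ancona}, $N_{j+k}(p)\le CN_j(p)N_k(p)$. By \eqref{e:sob} with $q=p$ and the assumption, $N_j(p)$ does not decay exponentially. Hence $N_j(p)\ge c$ for all $j$. Let $g=g_o$ and $U_n=\sum_{S_n}g^p$, and let the ball of radius $D$ around $o$ meet all orbits. The Harnack inequality gives $U_{n+1}\le CU_n$ and
\[
c\le N_{n+D}(p)\le C(U_n+\ldots+U_{n+2D})\le CU_n .
\]
Together with Proposition~\ref{p:sphere}, this is the first claim.

Since $w(x)\le\E(1_x)\le C$, we may assume that $n$ is large. By \eqref{e:harnack} and Lemma~\ref{l:decay}, there are $0<c_1<c_2$ such that $-n^{-1}\log g(x)\in[c_1,c_2]$ for $n\le|x|\le2n$. Fix a Lipschitz function $0\le\psi\le1$ with compact support in $(0,\infty)$ and $\psi=1$ on $[c_1,c_2]$. Let $\phi=\psi(-n^{-1}\log g)^2$. Then $\phi$ vanishes at $o$ and for $|x|\ge Cn$. On every edge, both $|\nabla\phi|$ and $|\nabla\phi^{p/2}|$ are at most $C\tau/n$, where $\tau=|\nabla\log g|\le C$. In either case of \eqref{e:R2} we obtain
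\[
\E(g\phi)=R(g\phi;g)\le\frac C{n^2}\sum_{|x|\le Cn}g(x)^p\le\frac Cn .
\]
On the other hand, $\sum_{n\le|x|\le2n}(g\phi)(x)^p\ge cn$. This proves the second claim.
\end{proof}

For $p>2$ the larger exponent is caused by edges on which the Green function is constant.

\begin{proposition}\label{p:tree}
Let $X$ be the $3$-regular tree with $b=1$, and let $\Gamma=\ZZ/3*\ZZ/3$ act on it with the two parity classes as orbits. There is a $\Gamma$-invariant $V$ such that $\E\ge0$ and every Hardy weight satisfies $\min_{n\le|x|\le2n}w(x)\le Cn^{-p}$.
\end{proposition}
\begin{proof}
Let $t=4^{-1/p}$ and $u(x)=t^{\lfloor|x|/2\rfloor}$. Put $V(x)=(1/t-1)^{p-1}$ for even $|x|$ and $V(x)=-2(1-t)^{p-1}$ for odd $|x|$. Then $Hu=0$ off $o$ and $Hu(o)>0$, so $\E\ge0$ by \eqref{e:gsr}. Also $\sum_{S_n}u^p\asymp1$.

Let $\phi(x)=\psi(\lceil|x|/2\rceil/n)$, where $\psi\ge0$ is Lipschitz with compact support in $(0,\infty)$ and $\psi=1$ on $[1/2,1]$. The function $\phi$ varies only across edges on which $u$ is constant, and there $R_e(u\phi;u)=u^p|\nabla\phi|^p$. Hence $\E(u\phi)\le Cn^{1-p}$, whereas $\sum_{n\le|x|\le2n}(u\phi)(x)^p\ge cn$.
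\end{proof}

\section{Proof of Theorem~\ref{thm}}

\begin{proof}[Proof of Theorem~\ref{thm}]
Statements (a) and (b) are Proposition~\ref{p:hardy}. Statement (c) consists of \eqref{e:super} and Proposition~\ref{p:ancona}, after the limit taken at the beginning of Section~\ref{sec:hardy}. Statement (d) is Proposition~\ref{p:sharp}. The exponent in (a) cannot be lowered for $p\le2$ by (d), and for $p>2$ by Proposition~\ref{p:tree}.
\end{proof}

\end{document}
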